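\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Covering hypergraphs via averaging of p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper considers the problem of choosing few $m$-sets
  so that every edge of a given $k$-uniform hypergraph contains one of them.
  For $m=k-1$, Guruswami and Sandeep bounded the integrality gap of its linear relaxation
  by $k/2+O(\sqrt{k\ln k})$.
  They left open whether the gap grows with $k$ at all
  and whether an efficient algorithm can beat the ratio $k/2$.
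  We identify the gap, for all $k$ and $m$,
  with the value of a problem about averaging dependent p-values.
  The factor 2 that turns an average of p-values into a p-value
  then gives the lower bound $\frac12\binom km$,
  and this is asymptotically precise, uniformly over $2\le m<k$.
  For $m=2$ the gap is exactly $\lfloor k^2/4\rfloor$.
  For $m=k-1$ it lies between $k/2+1/6$ and $k/2+O(k^{1/3}(\ln k)^{2/3})$.
  Finally, unless $\mathrm{NP}\subseteq\mathrm{BPP}$,
  no efficient algorithm achieves the ratio $\frac12\binom km-1$;
  if the Unique Games Conjecture also holds, none beats $\frac12\binom km$.
\end{abstract}

\section{Introduction}

Let $H$ be a finite family of $k$-sets, called edges, and let $1\le m<k$.
We would like to choose as few $m$-sets as possible so that each edge contains a chosen set.
How much cheaper can this become if the sets may be chosen fractionally?

Write $\tau_m(H)$ and $\tau^*_m(H)$ for the integral and fractional optima.
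Our question is about the \emph{integrality gap}
\[
  j^*(k,m):=\sup_H\frac{\tau_m(H)}{\tau^*_m(H)},
\]
introduced by Aharoni and Zerbib \cite{AZ} in their generalization of Tuza's conjecture on triangles.
Using an argument of Krivelevich \cite{Kri}, they found that $j^*(3,2)=2$,
and their generalized Tuza conjecture would imply
\begin{equation}\label{eq:AZ}
  j^*(k,k-1)\le\lceil(k+1)/2\rceil.
\end{equation}
Guruswami and Sandeep \cite{GS},
who call the case $m=k-1$ the algorithmic hypergraph Tur\'an problem, proved
\begin{equation}\label{eq:GS}
  j^*(k,k-1)\le k/2+2\sqrt{k\ln k}
  \qquad\text{and}\qquad
  j^*(k,2)\le k^2/4.
\end{equation}
Basit et al.\ \cite{BMSSZ} bounded $j^*(k,m)$ by a Tur\'an number.
For large $k$ this gives about $0.594\binom k3$ when $m=3$ and $0.737\binom k4$ when $m=4$.
See also \cite{SW} for recent work on the fractional side of the conjecture.

Much less was known about lower bounds.
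Among their open problems, Guruswami and Sandeep point out
that no example with $m=k-1$ was known to have a gap growing with $k$,
and that hardness of approximation was known only up to the factor 2.
Their candidate for a growing gap, the complete hypergraph,
has since been ruled out by Pikhurko \cite{Pik}.
For $m=2$ they ask whether the gap or the hardness is superlinear in $k$.

In this paper we answer these questions with the idea
that Vovk and Wang \cite{VW} used for combining p-values.
They reduce the validity of an averaging rule to a problem of \emph{robust risk aggregation}:
couple random variables with given marginals
so as to minimize the essential supremum of their sum.
The mean is a lower bound, and it is attained when the sum can be made constant.
For the arithmetic mean this recovers the result of R\"uschendorf \cite{Rus} and Meng \cite{Meng}
that twice the average of p-values is a p-value, whatever their dependence.
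We show that any bound on the integrality gap
produces dependent p-values, one for each $m$-set,
whose sum within every $k$-set obeys the same bound, up to an arbitrarily small error.
We have no control over their dependence, and the factor 2 requires none.
It follows that $j^*(k,m)\ge\frac12\binom km$.

Section~\ref{sec:arrays} defines the aggregation problem.
Section~\ref{sec:gaps} shows that its value is exactly $j^*(k,m)$ and estimates it from both sides;
in particular, we reduce the error term in \eqref{eq:GS} from about $k^{1/2}$ to about $k^{1/3}$.
Section~\ref{sec:efficiency} gives the matching hardness of approximation.
We do not decide \eqref{eq:AZ}, which is among the open problems in Section~\ref{sec:conclusion}.
The longer proofs are collected in Appendix~\ref{app:proofs}.

\subsection*{Some terminology}

Throughout, $1\le m<k$, $[N]:=\{1,\dots,N\}$, and
\[
  K:=\binom km.
\]
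A \emph{$k$-graph} is a finite family of $k$-sets.
The \emph{faces} of a $k$-set are its $K$ subsets of size $m$;
a sum or product over $S\subset T$ runs over the faces $S$ of $T$.
A \emph{fractional cover} of a $k$-graph $H$ gives weights $x_S\ge0$ to the $m$-sets
so that $\sum_{S\subset T}x_S\ge1$ for all $T\in H$.
It is a \emph{cover} if all weights are 0 or 1.
The least total weights are $\tau^*_m(H)$ and $\tau_m(H)$, respectively;
thus $\tau_1$ is the usual vertex cover number.

For $N\ge k$, a $k$-graph is \emph{$N$-partite} if its vertices can be split into $N$ classes,
possibly empty, none of which contains two vertices of one edge.
We let $j^*_N(k,m)$ be the supremum of $\tau_m/\tau_m^*$ over nonempty $N$-partite $k$-graphs,
so that $j^*=\sup_N j^*_N$.

\section{Arrays of p-variables}
\label{sec:arrays}

Following \cite{VW}, we call a random variable $P$ a \emph{p-variable}
if $\Prob(P\le\epsilon)\le\epsilon$ for all $\epsilon\ge0$.
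An \emph{$N$-array} is a family $(P_I)$ of p-variables on one probability space,
indexed by the $m$-subsets $I$ of $[N]$.
Its \emph{height} is the least $c$ such that, almost surely,
\[
  \sum_{I\subset J}P_I\le c
  \qquad\text{for all $k$-sets $J\subseteq[N]$}.
\]
Let $b_N(k,m)$ be the infimum of the heights of $N$-arrays, and set $b:=\sup_N b_N$.
Taking all $P_I$ equal to one uniform variable shows that $b\le K$.
For $N=k$ there is only one sum, and we have the aggregation problem behind the arithmetic mean in \cite{VW}.
For $N>k$ many overlapping sums must be kept small at once.

An array rounds fractional covers by the threshold method of Lov\'asz \cite{Lov} (see also \cite{AHK}).
Let $x$ be a fractional cover of an $N$-partite $k$-graph, and let $(P_I)$ have height $c$.
For a face $S$ of an edge, let $I(S)$ be the set of classes that $S$ meets, and choose $S$ when
\begin{equation}\label{eq:threshold}
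  P_{I(S)}\le c\,x_S.
\end{equation}
Every edge $T$ has a chosen face, since $\sum_{S\subset T}(P_{I(S)}-cx_S)\le0$.
The expected number of chosen sets is at most $c\sum_S x_S$.
Therefore,
\begin{equation}\label{eq:easy}
  j^*_N(k,m)\le b_N(k,m).
\end{equation}

\begin{remark}\label{rem:repair}
  Small failures of validity are cheap to repair.
  Suppose $X_I\ge0$, $\Prob(X_I\le x)\le x+\eta$ for all $x\ge0$,
  and $\sum_{I\subset J}X_I\le c$ for all $J$.
  Then $(X_I+\eta)$ is an array of height at most $c+K\eta$.
\end{remark}

\section{Finding integrality gaps by averaging}
\label{sec:gaps}

Subsection~\ref{subsec:lift} shows that \eqref{eq:easy} is an equality,
and Subsection~\ref{subsec:main} draws the consequences.

\subsection{Covers and robust risk aggregation}
\label{subsec:lift}

The obstacle to constructing $k$-graphs with a large gap
is that the faces of an edge overlap, and so cannot be treated as unrelated vertices.
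Our first result removes this obstacle.

An \emph{$N$-template} is a $K$-graph $G$ whose vertex set $V$ is split into classes $V_I$,
indexed by the $m$-subsets $I$ of $[N]$,
and each of whose edges has the form $\{v_I:I\subset J\}$, with $v_I\in V_I$,
for some $k$-set $J\subseteq[N]$.
Adding isolated vertices, we assume that all classes have the same size $q$.

The \emph{random lift} of $G$ of order $n$ is the following $N$-partite $k$-graph $H$ on $[N]\times[n]$.
For $A\subseteq[N]$, identify $y\in[n]^A$ with the set $\{(i,y_i):i\in A\}$.
For each $m$-set $I$ and each $y\in[n]^I$, draw a label $\ell(y)\in V_I$, uniformly and independently.
For each $k$-set $J$, declare $z\in[n]^J$ to be an edge of $H$ when $\{\ell(z_I):I\subset J\}\in G$,
where $z_I$ is the restriction of $z$ to $I$.

\begin{lemma}\label{lem:lift}
  Fix $k$, $m$, and $N$.
  There is a polynomial $n_0$ such that, for every $N$-template $G$, every $\epsilon\in(0,1)$,
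  and every $n\ge n_0(q/\epsilon)$, with probability at least $0.9$,
  \[
    \left|\frac{q}{n^m}\tau_m(H)-\tau_1(G)\right|\le\epsilon
    \qquad\text{and}\qquad
    \frac{q}{n^m}\tau^*_m(H)\le\tau^*_1(G)+\epsilon.
  \]
\end{lemma}

Thus a bound on the gap of $k$-graphs also holds for templates.
There are enough templates to turn such a bound, by duality, into an array.

\begin{theorem}\label{thm:identity}
  For all $1\le m<k\le N$, we have $j^*_N(k,m)=b_N(k,m)$.
  In particular, $j^*(k,m)=b(k,m)$.
\end{theorem}

\begin{remark}
  The proof of Lemma~\ref{lem:lift} uses the dense model method of Green and Tao \cite{GT},
  in the minimax form due to Gowers \cite{Gow} and Reingold et al.\ \cite{RTTV};
  see \cite{CFZ} for its use with hypergraphs.
  The templates in the proof of Theorem~\ref{thm:identity} are modelled on the examples
  of Aharoni, Holzman, and Krivelevich \cite{AHK}.
  Passing from a gap to a random rounding by duality is familiar from Carr and Vempala \cite{CV}.
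  We prove the versions that we need.
\end{remark}

\subsection{Main results}
\label{subsec:main}

Table~\ref{tab:main} summarizes what we obtain by estimating $b_N$ and $b$.

\begin{table}[htbp]
\caption{Integrality gaps, with $K=\binom km$}
\label{tab:main}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
  \hline
  case & lower bound & upper bound & stated in\\
  \hline
  $k$-partite & $K/2$ & $K/2$ & Prop.~\ref{prop:partite}\\
  $2\le m<k$ & $K/2+1/6$ & $(1/2+4k^{-1/5})K$ & Thm.~\ref{thm:general}\\
  $m=2$ & $\lfloor k^2/4\rfloor$ & $\lfloor k^2/4\rfloor$ & Prop.~\ref{prop:pairs}\\
  $m=k-1$ & $k/2+1/6$ & $k/2+O(k^{1/3}(\ln k)^{2/3})$ & Thm.~\ref{thm:Turan}\\
  \hline
\end{tabular}
\end{table}

We begin with a single sum, $N=k$.
If $K$ p-variables have sum at most $c$,
twice their average is a p-variable bounded by $2c/K$, and so $c\ge K/2$.
Conversely, $K\ge2$ uniform variables can have constant sum $K/2$:
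use pairs $(U,1-U)$ and, for odd $K$, one triple $(U,U',3/2-U-U')$ with $U':=U+1/2\bmod1$.
Hence $b_k(k,m)=K/2$, and Theorem~\ref{thm:identity} gives the following.

\begin{proposition}\label{prop:partite}
  For all $1\le m<k$, the integrality gap of $k$-partite $k$-graphs is $j^*_k(k,m)=K/2$.
\end{proposition}

The upper bound here is Lov\'asz's \cite{Lov}.
The lower bound already shows that the leading terms in \eqref{eq:GS} cannot be improved.
It also gives 3-partite 3-graphs in which $\tau_2$ is at least $3/2-\epsilon$ times
the largest number of edges no two of which share a face;
the largest such ratio known in \cite{AZ} was $4/3$.

Without the partite structure, the sums can no longer all be constant.
However, the extra cost is of lower order.

\begin{theorem}\label{thm:general}
  For all $2\le m<k$,
  \[
    \frac K2+\frac16\le j^*(k,m)\le\left(\frac12+4k^{-1/5}\right)K.
  \]
\end{theorem}

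At the two ends of the range of $m$ we can say more.
In the next proposition the upper bound is known \cite{GS,BMSSZ}, and the lower bound is new.

\begin{proposition}\label{prop:pairs}
  For all $k\ge3$, $j^*(k,2)=\lfloor k^2/4\rfloor$.
\end{proposition}

For $m=k-1$, the error term in \eqref{eq:GS} comes from the fluctuations of a random colouring of $k$ vertices.
It might therefore seem unavoidable.
But a face contains all vertices of the edge except one,
so it can see the fluctuation and help to cancel it.

\begin{theorem}\label{thm:Turan}
  There is an absolute constant $C_0$ such that, for all $k\ge3$,
  \[
    \frac k2+\frac16\le j^*(k,k-1)\le\frac k2+C_0k^{1/3}(\ln k)^{2/3}.
  \]
\end{theorem}

For odd $k$, our lower bound is within $1/3$ of the conjectured upper bound \eqref{eq:AZ}.

\section{Efficiency of covering algorithms}
\label{sec:efficiency}

The arrays behind the upper bounds in Table~\ref{tab:main} are explicit,
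so \eqref{eq:threshold} gives randomized rounding algorithms with those expected ratios.
We now ask whether an algorithm of any other kind can do better.

Guruswami, Sachdeva, and Saket \cite{GSS} proved the following
about $K$-partite $K$-graphs $G$ with a given partition.
For every $\epsilon>0$ and $K\ge4$,
it is NP-hard to approximate $\tau_1(G)$ within the factor $K/2-1+1/(2K)-\epsilon$.
Under the Unique Games Conjecture, the same holds with the factor $K/2-\epsilon$, for all $K\ge3$.
Such a $G$ is just a $k$-template, so Lemma~\ref{lem:lift} applies to it.

\begin{theorem}\label{thm:hard}
  Fix $k\ge3$, $1\le m<k$, and $\epsilon>0$, and assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
  \begin{itemize}
  \item[(a)]
    If $K\ge4$, no randomized polynomial-time algorithm approximates $\tau_m$ on $k$-graphs
    within the factor $K/2-1+1/(2K)-\epsilon$.
  \item[(b)]
    Under the Unique Games Conjecture, none approximates it within the factor $K/2-\epsilon$.
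  \end{itemize}
  Both statements hold even for $k$-partite $k$-graphs with a given partition.
\end{theorem}

In particular, the best ratio achievable in the algorithmic hypergraph Tur\'an problem is $(1/2+o(1))k$,
and this conclusion does not need the Unique Games Conjecture.

There is also a geometric special case.
The edges of a $k$-partite $k$-graph are points of a grid in $\mathbb{R}^k$,
and for $m=k-1$ their faces are axis-parallel lines (see \cite{FS} for this correspondence).
Under the assumptions of (b), Lov\'asz's ratio $k/2$ is thus optimal
for covering points of $\mathbb{R}^k$ by axis-parallel lines, in every dimension $k\ge3$.

\section{Directions of further research}
\label{sec:conclusion}

The main remaining question is the size of $b(k,k-1)-k/2$,
which we have placed between $1/6$ and $k^{1/3+o(1)}$.
By Theorem~\ref{thm:identity}, inequality \eqref{eq:AZ} is equivalent to a statement about couplings alone.
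In particular, the generalized Tuza conjecture of \cite{AZ} fails
if this difference exceeds $1/2$ for a single odd $k$.

We do not know whether the threshold of approximability is exactly $b(k,m)$,
or whether the reduction in Theorem~\ref{thm:hard} can be made deterministic.
Also, a random lift need not be the family of all $k$-cliques of a graph.
Our lower bounds for $m=2$ therefore leave open the restricted problem,
also raised in \cite{GS}, of covering the cliques of a graph by its edges.

\begin{thebibliography}{99}

\bibitem{AHK}
R.~Aharoni, R.~Holzman, and M.~Krivelevich.
On a theorem of Lov\'asz on covers in $r$-partite hypergraphs.
\emph{Combinatorica} 16:149--174, 1996.

\bibitem{AZ}
R.~Aharoni and S.~Zerbib.
A generalization of Tuza's conjecture.
\emph{J. Graph Theory} 94:445--462, 2020.

\bibitem{BMSSZ}
A.~Basit, D.~McGinnis, H.~Simmons, M.~Sinnwell, and S.~Zerbib.
Improved bounds on a generalization of Tuza's conjecture.
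arXiv:2110.10095.

\bibitem{dC}
D.~de Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combin.} 16:5--10, 1983.

\bibitem{CV}
R.~Carr and S.~Vempala.
Randomized metarounding.
\emph{Random Structures Algorithms} 20:343--352, 2002.

\bibitem{CFZ}
D.~Conlon, J.~Fox, and Y.~Zhao.
A relative Szemer\'edi theorem.
\emph{Geom. Funct. Anal.} 25:733--762, 2015.

\bibitem{FS}
O.~Firman and J.~Spoerhase.
Hypergraph representation via axis-aligned point-subspace cover.
arXiv:2111.13555.

\bibitem{Gow}
W.~T. Gowers.
Decompositions, approximate structure, transference, and the Hahn--Banach theorem.
\emph{Bull. London Math. Soc.} 42:573--606, 2010.

\bibitem{GT}
B.~Green and T.~Tao.
The primes contain arbitrarily long arithmetic progressions.
\emph{Ann. of Math.} 167:481--547, 2008.

\bibitem{GSS}
V.~Guruswami, S.~Sachdeva, and R.~Saket.
Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs.
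\emph{SIAM J. Discrete Math.} 29:36--58, 2015.

\bibitem{GS}
V.~Guruswami and S.~Sandeep.
Approximate hypergraph vertex cover and generalized Tuza's conjecture.
arXiv:2008.07344.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.} 3:50--57, 1954.

\bibitem{Kri}
M.~Krivelevich.
On a conjecture of Tuza about packing and covering of triangles.
\emph{Discrete Math.} 142:281--286, 1995.

\bibitem{Lov}
L.~Lov\'asz.
On minimax theorems of combinatorics (in Hungarian).
\emph{Mat. Lapok} 26:209--264, 1975.

\bibitem{Mas}
P.~Massart.
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{Ann. Probab.} 18:1269--1283, 1990.

\bibitem{Meng}
X.-L. Meng.
Posterior predictive p-values.
\emph{Ann. Statist.} 22:1142--1160, 1994.

\bibitem{Pik}
O.~Pikhurko.
Constructions of Tur\'an systems that are tight up to a multiplicative constant.
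\emph{Adv. Math.} 464:110148, 2025.

\bibitem{RTTV}
O.~Reingold, L.~Trevisan, M.~Tulsiani, and S.~Vadhan.
Dense subsets of pseudorandom sets.
In \emph{Proc. 49th FOCS}, 76--85, 2008.

\bibitem{Rus}
L.~R\"uschendorf.
Random variables with maximum sums.
\emph{Adv. Appl. Probab.} 14:623--632, 1982.

\bibitem{VW}
V.~Vovk and R.~Wang.
Combining p-values via averaging.
\emph{Biometrika} 107:791--808, 2020.

\bibitem{SW}
S.~Wang.
A tight fractional version of generalized Tuza's conjecture.
arXiv:2609.35836.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Proofs of main results}
\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:lift}}

Set $\delta:=\epsilon/(2|V|+Kq^{K-1}|G|)$, where $|G|$ is the number of edges.
Since $|V|=\binom Nm q$ and $|G|\le\binom Nk q^K$,
the number $1/\delta$ is bounded by a polynomial in $q/\epsilon$.

For functions on $[n]^I$, let $\langle f,g\rangle$ be the average of $fg$.
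A \emph{cylinder} is a function $y\mapsto\prod_{i\in I}c_i(y_{I\setminus\{i\}})$,
where each $c_i$ takes values in $\{0,1\}$.
There are at most $2^{mn^{m-1}}$ cylinders.
Let $\mathcal{C}_I$ be the convex hull of the cylinders and their negatives.
It contains every product of the same form with $c_i$ taking values in $[0,1]$,
as we see by thresholding the $c_i$ at independent uniform levels.

\textsc{A property of the labels.}
For $v\in V_I$ put $h_v(y):=q\one_{\{\ell(y)=v\}}$, and write $\psi^+:=\max(\psi,0)$.
We claim that, with probability at least $0.9$,
\begin{equation}\label{eq:pseudo}
  \left|\langle h_v-1,\psi^+\rangle\right|\le\delta
  \qquad\text{for all $I$, $v\in V_I$, and $\psi\in\mathcal{C}_I$}.
\end{equation}
Let $d:=\lceil4q^2/\delta^2\rceil$.
Each $\psi\in\mathcal{C}_I$ is the mean of a random signed cylinder.
Averaging $d$ independent copies of it shows that some average $\psi_0$ of $d$ signed cylinders
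satisfies $\langle\psi-\psi_0,\psi-\psi_0\rangle\le1/d$.
As $|h_v-1|\le q$, replacing $\psi$ by $\psi_0$ changes the left-hand side of \eqref{eq:pseudo}
by at most $q/\sqrt d\le\delta/2$.
For fixed $v$ and $\psi_0$, the quantity $\langle h_v-1,\psi_0^+\rangle$
is an average of $n^m$ independent centred variables, each confined to an interval of length $q$.
By Hoeffding's inequality and the union bound, \eqref{eq:pseudo} fails with probability at most
\[
  2|V|\,2^{d(mn^{m-1}+1)}\exp\left(-\frac{n^m\delta^2}{2q^2}\right).
\]
This is below $0.1$ once $n$ exceeds a suitable constant times $(dm+\ln|V|)q^2/\delta^2$,
which is polynomially bounded.
From now on we fix labels satisfying \eqref{eq:pseudo}.

\textsc{Upper bounds.}
Taking $\psi=1$ shows that each label is used at most $(1+\delta)n^m/q$ times.
If $x$ is a fractional vertex cover of $G$,
then $y\mapsto x_{\ell(y)}$ is a fractional cover of $H$, and it is integral if $x$ is.
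Since $\tau_1^*(G)\le\tau_1(G)\le|V|$ and $\delta|V|\le\epsilon$, both upper bounds follow.

\textsc{Lower bound.}
Let $F$ be a cover of $H$.
For $v\in V_I$ put $f_v(y):=h_v(y)\one_{\{y\notin F\}}$.
By the minimax theorem and \eqref{eq:pseudo},
\begin{align*}
  \min_{g:[n]^I\to[0,1]}\max_{\psi\in\mathcal{C}_I}\langle f_v-g,\psi\rangle
  &=\max_{\psi\in\mathcal{C}_I}\left(\langle f_v,\psi\rangle-\langle1,\psi^+\rangle\right)\\
  &\le\max_{\psi\in\mathcal{C}_I}\langle h_v-1,\psi^+\rangle\le\delta.
\end{align*}
Since $\mathcal{C}_I=-\mathcal{C}_I$, there is $g_v:[n]^I\to[0,1]$ such that
\begin{equation}\label{eq:model}
  \left|\langle f_v-g_v,\psi\rangle\right|\le\delta
  \qquad\text{for all $\psi\in\mathcal{C}_I$}.
\end{equation}

Let $Z$ be uniform on $[n]^{[N]}$, and let $\{v_I:I\subset J\}$ be an edge of $G$.
The product $\prod_{I\subset J}f_{v_I}(Z_I)$ vanishes,
since otherwise $Z_J$ would be an edge of $H$ with no face in $F$.
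Replace the factors $f_{v_I}$ by $g_{v_I}$ one at a time.
When replacing the factor with index $I$, condition on the coordinates of $Z$ outside $I$.
Each of the other factors takes values in $[0,q]$ and ignores some coordinate in $I$,
so their product belongs to $q^{K-1}\mathcal{C}_I$.
By \eqref{eq:model}, the expectation changes by at most $q^{K-1}\delta$.
Therefore,
\begin{equation}\label{eq:count}
  \E\prod_{I\subset J}g_{v_I}(Z_I)\le Kq^{K-1}\delta.
\end{equation}

Given $Z$, put each $v\in V_I$ into a set $A$ with probability $g_v(Z_I)$, independently.
By \eqref{eq:count}, each edge of $G$ lies inside $A$ with probability at most $Kq^{K-1}\delta$.
The set $V\setminus A$, together with one vertex from each edge inside $A$, is a vertex cover of $G$.
Taking expectations, and then using \eqref{eq:pseudo} and \eqref{eq:model} with $\psi=1$, we obtain
\begin{align*}
  \tau_1(G)
  &\le\sum_{v\in V}\langle1-g_v,1\rangle+Kq^{K-1}|G|\delta\\
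  &\le\sum_{v\in V}\langle h_v-f_v,1\rangle+2|V|\delta+Kq^{K-1}|G|\delta
  \le\frac{q}{n^m}|F|+\epsilon.
\end{align*}

\subsection*{Proof of Theorem~\ref{thm:identity}}

Set $c:=j^*_N(k,m)$.
By \eqref{eq:easy}, $c$ is finite and it remains to prove $b_N\le c$.
Applying Lemma~\ref{lem:lift} and letting $\epsilon\to0$, we get
\begin{equation}\label{eq:templates}
  \tau_1(G)\le c\,\tau^*_1(G)
  \qquad\text{for every $N$-template $G$}.
\end{equation}

Fix an integer $L\ge1$.
Let $\mathcal{A}$ be the finite set of all families $(a_I)$ of nonnegative integers
such that $\sum_{I\subset J}a_I<L$ for every $k$-set $J\subseteq[N]$.
Take arbitrary positive integers $w_{I,l}$, $l\in[L]$, and let $W$ be their sum over all $I$ and $l$.
Define a template $G$ as follows.
The class $V_I$ has $w_{I,l}$ vertices of \emph{level} $l$ for each $l\in[L]$,
and $W+1$ vertices of level 0.
The edges are all sets $\{v_I:I\subset J\}$ whose levels add up to at least $L$.

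Giving weight $l/L$ to the vertices of level $l$ shows that $\tau_1^*(G)\le\sum_{I,l}w_{I,l}\,l/L$.
The vertices of positive level form a vertex cover,
so a smallest vertex cover has at most $W$ vertices and omits a vertex of every class.
Let $a_I$ be the highest level of an omitted vertex of $V_I$.
No edge consists of omitted vertices, and so $(a_I)\in\mathcal{A}$.
The cover contains all vertices of $V_I$ of level above $a_I$.
Hence \eqref{eq:templates} gives
\[
  \min_{a\in\mathcal{A}}\sum_I\sum_{l=1}^L w_{I,l}\left(\one_{\{a_I<l\}}-\frac{cl}{L}\right)\le0.
\]
By homogeneity and continuity, this holds for all real $w_{I,l}\ge0$.
The minimax theorem now provides a random element $(a_I)$ of $\mathcal{A}$ such that
\[
  \Prob(a_I<l)\le cl/L
  \qquad\text{for all $I$ and all $l\in[L]$}.
\]

Put $P_I:=c(a_I+1)/L$.
Its possible values are $cl/L$ with $l\in[L]$,
and $\Prob(P_I\le cl/L)=\Prob(a_I<l)\le cl/L$.
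So $(P_I)$ is an $N$-array, of height at most $c(1+K/L)$.
Letting $L\to\infty$ completes the proof.

\subsection*{Proof of Theorem~\ref{thm:general}}

By Theorem~\ref{thm:identity}, it suffices to bound $b(k,m)$.

\textsc{Lower bound.}
We add a second moment to the averaging argument, in the spirit of de Caen \cite{dC}.
Consider an $N$-array of height $c$.
On an extended probability space every p-variable dominates a uniform one
(see \cite[Section~2]{VW}), so we may assume that all $P_I$ are uniform on $[0,1]$.
Put $f_I:=P_I-1/2$ and $Z_J:=\sum_{I\subset J}f_I$.
Then $\E Z_J=0$ and $(Z_J+K/2)(c-K/2-Z_J)\ge0$, whence
\begin{equation}\label{eq:variance}
  \E Z_J^2\le\frac K2\left(c-\frac K2\right).
\end{equation}

Fix the values $f_I$ and an integer $0\le j<m$.
Choose a $j$-set $R\subseteq[N]$ uniformly,
and then two $m$-sets $I,I'\supseteq R$ uniformly and independently.
The mean of $f_If_{I'}$ is a mean of squares, and so is nonnegative.
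With probability $1-O(1/N)$ we have $I\cap I'=R$.
Given this event, $(I,I')$ is uniform over the pairs with $|I\cap I'|=j$.
The average of $f_If_{I'}$ over such pairs is therefore at least $-O(1/N)$,
with a constant depending only on $m$.

Expanding $Z_J^2$ and averaging over $J$,
we find that the average of $\E Z_J^2$ is at least $K/12-O(1/N)$.
By \eqref{eq:variance}, $b_N\ge K/2+1/6-O(1/N)$.
Now let $N\to\infty$.

\textsc{Upper bound.}
Give the points $v\in[N]$ independent fair signs $s_v=\pm1$.
From them we will define a fair sign $e_I$ for each $m$-set $I$,
and declare some $m$-sets \emph{discarded}, so that, for some $\eta$:
\begin{itemize}
\item[(i)] each $I$ is discarded with probability at most $\eta$;
\item[(ii)] every $k$-set always has at most $(1/2+\eta)K$ faces $I$ that are not discarded and have $e_I=-1$.
\end{itemize}
Let $U$ be uniform on $[0,1/2]$ and independent of the signs.
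Set $X_I:=0$ if $I$ is discarded.
Otherwise set $X_I:=U$ if $e_I=1$ and $X_I:=1-U$ if $e_I=-1$.
By (i), $\Prob(X_I\le x)\le x+\eta$.
By (ii),
\[
  \sum_{I\subset J}X_I\le KU+(1-2U)(1/2+\eta)K\le(1/2+\eta)K.
\]
Remark~\ref{rem:repair} then gives $b\le(1/2+2\eta)K$.
It remains to achieve $\eta\le2k^{-1/5}$.

Suppose first that $m\le k^{3/5}$.
Discard nothing, and let $e_I$ be the product of the signs of the two smallest elements of $I$.
Group the faces of $J$ according to their other $m-2$ elements.
Within a group, the two smallest elements range over all pairs among the first $j$ elements of $J$, for some $j\ge2$.
At most $j^2/4$ of these pairs have opposite signs, which is a proportion of at most $1/2+1/j$.
The faces in groups with $j\le\sqrt{k/m}$ meet the first $\lfloor\sqrt{k/m}\rfloor$ elements of $J$,
so they make up a proportion of at most $\sqrt{m/k}$ of all faces.
Thus we can take $\eta:=2\sqrt{m/k}\le2k^{-1/5}$.

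Now suppose that $m>k^{3/5}$, and put $\gamma:=m^{-1/3}$.
Here we adapt the two-colouring of \cite{GS}.
Write $\bar s_A$ for the average sign on a set $A$.
Let $e_I:=\prod_{v\in I}s_v$, and discard $I$ if $|\bar s_I|>\gamma$.
By Chebyshev's inequality this has probability at most $1/(\gamma^2m)=\gamma$.

To check (ii), fix the signs and let $I$ be a uniformly random face of $J$.
Recall that the average of $i$ signs sampled without replacement has variance at most $1/i$.
If $|\bar s_J|>2\gamma$, it follows that $I$ is discarded with probability at least $1-\gamma$.
If $|\bar s_J|\le2\gamma$, let $R:=I$ when $m\le k/2$ and $R:=J\setminus I$ otherwise,
so that $|\E e_I|=|\E\prod_{v\in R}s_v|$.
Draw the elements of $R$ one by one.
Given all but the last, the last sign has mean $\bar s_A$, where $A$ is the set of elements not yet drawn.
This $A$ is a uniformly random subset of $J$ of a fixed size, which is at least $k/2$.
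Hence $|\E e_I|\le\E|\bar s_A|\le2\gamma+\sqrt{2/k}\le4\gamma$.
In both cases (ii) holds with $\eta:=2\gamma\le2k^{-1/5}$.

\subsection*{Proof of Proposition~\ref{prop:pairs}}

Place the points of $[N]$ independently and uniformly on a circle of circumference~2,
and let $P_{\{u,v\}}$ be the distance between $u$ and $v$ along the circle.
It is uniform on $[0,1]$.
Given the points, it equals the probability that a uniformly random diameter separates $u$ and $v$.
A diameter separates at most $\lfloor k^2/4\rfloor$ of the pairs among $k$ points,
and so $b(k,2)\le\lfloor k^2/4\rfloor$.

Conversely, take any $N$-array and any $\epsilon\in(0,1)$.
The graph $\{I:P_I>1-\epsilon\}$ has expected edge density at least $\epsilon$,
so its density is at least $\epsilon$ with positive probability.
By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, when $N$ is large in terms of $k$ and $\epsilon$,
every graph of this density contains a complete bipartite graph
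with parts of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.
The height of the array is then at least $(1-\epsilon)\lfloor k^2/4\rfloor$.
Let $\epsilon\to0$ and apply Theorem~\ref{thm:identity}.

\subsection*{Proof of Theorem~\ref{thm:Turan}}

The lower bound is part of Theorem~\ref{thm:general}.
For the upper bound we may assume that $k$ is large, since $b(k,k-1)\le k$.
Put $\delta:=(\ln k/k)^{1/6}$, so that
\[
  k\delta^6=\ln k,\qquad k\delta^3=\sqrt{k\ln k},\qquad k\delta^4=k^{1/3}(\ln k)^{2/3}.
\]
For every $N$ we will construct an array of height $k/2+O(k\delta^4)$; all constants are absolute.
It comes from a mixture of two families.
The first has small sums and nearly uniform marginals, and the second supplies the missing mass.
Below $S$ and $T$ are subsets of $[N]$ of sizes $k-1$ and $k$.

\textsc{Cancelling the fluctuations.}
By the prime number theorem for arithmetic progressions,
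there is a prime $M\equiv3\pmod4$ in $[\delta^{-4},2\delta^{-4}]$.
Let $\chi$ be the quadratic character of $\mathbb{F}_M$, with $\chi(0)=0$,
and write $(f*g)(y):=\sum_x f(x)g(y-x)$.
We have $\sum_x\chi(x)=0$ and $\chi(-1)=-1$.
Hence $(\chi*\chi)(0)=1-M$, while for $y\ne0$,
\[
  (\chi*\chi)(y)=\sum_{x\ne0}\chi(y/x-1)=-\chi(-1)=1.
\]
In particular, $\chi*\chi\le1$ everywhere.

Give the points $v\in[N]$ independent labels $\xi_v\in\mathbb{F}_M$ with distribution $\mu:=(1+\chi)/M$.
Let $\theta$ be uniform on $\mathbb{F}_M$ and independent of them.
For $A\subseteq[N]$ define
\[
  D_v:=\one_{\{\xi_v\}}-\mu,\qquad
  E_A:=\sum_{v\in A}D_v,\qquad
  \sigma_A:=\theta+\sum_{v\in A}\xi_v.
\]
Here $D_v$ and $E_A$ are functions on $\mathbb{F}_M$ with sum zero,
$\|D_v\|_\infty\le1$, and $\sum_x|D_v(x)|\le2$.
Set
\[
  Y_S:=\chi(\sigma_S)-\frac Mk E_S(\sigma_S).
\]
For $S=T\setminus\{v\}$ we have $\sigma_S=\sigma_T-\xi_v$ and $E_S=E_T-D_v$.
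The label counts in $T$ are given by $k\mu+E_T$.
Therefore,
\[
  \sum_{S\subset T}Y_S
  =\Bigl((k\mu+E_T)*\bigl(\chi-\tfrac Mk E_T\bigr)\Bigr)(\sigma_T)
  +\frac Mk\sum_{v\in T}D_v(\sigma_T-\xi_v).
\]
In the convolution, the two terms linear in $E_T$ cancel, because $M\mu*E_T=\chi*E_T$.
Also $k\mu*\chi=(k/M)\chi*\chi\le k/M$.
The last sum is at most the number of $v\in T$ with $\xi_v=\sigma_T/2$,
which is at most $2k/M+\|E_T\|_\infty$.
We conclude that
\begin{equation}\label{eq:cancel}
  \sum_{S\subset T}Y_S\le\frac kM+2+\frac Mk\bigl(\|E_T*E_T\|_\infty+\|E_T\|_\infty\bigr).
\end{equation}

\textsc{Regular sets.}
Call $S$ \emph{regular} if
\[
  \|E_S\|_\infty\le B:=C_1k\delta^5
  \qquad\text{and}\qquad
  \|E_S*E_S\|_\infty\le C_2k^2\delta^8.
\]
We check that, for suitable constants $C_1$ and $C_2$, this has probability at least $1-1/k$.
We may take $S=[k-1]$.
Each $E_{[i]}(x)$ is a sum of independent centred variables bounded by 1, of total variance at most $2k\delta^4$.
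By Bernstein's inequality and the union bound over $i$ and $x$,
for large $C_1$ the event $\max_{i<k}\|E_{[i]}\|_\infty\le B$ has probability at least $1-1/(2k)$.

Now write
\[
  E_S*E_S=\sum_i D_i*D_i+2\sum_i D_i*E_{[i-1]}.
\]
Since $(D_i*D_i)(y)=\one_{\{2\xi_i=y\}}-2\mu(y-\xi_i)+(\mu*\mu)(y)$,
the first sum is $O(k/M+B)=O(k\delta^4)$ on that event; notice that $k\delta^4\le k^2\delta^8$.
For each $y$, the variables $(D_i*E_{[i-1]})(y)\one_{\{\|E_{[i-1]}\|_\infty\le B\}}$
are martingale differences bounded by $2B$.
By Azuma's inequality and the union bound over $y$, with probability at least $1-1/(2k)$
their sum is $O(B\sqrt{k\ln k})=O(k^2\delta^8)$ for all $y$.
This proves the claim.

Suppose $T$ has a regular face.
Then $\|E_T\|_\infty\le B+1$, $\|E_T*E_T\|_\infty\le C_2k^2\delta^8+4B+2$,
and $\|E_S\|_\infty\le B+2$ for \emph{every} face $S$ of $T$.
Together with \eqref{eq:cancel}, this gives a constant $C\ge1$ such that, for all such $T$,
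\begin{equation}\label{eq:regular}
  \sum_{S\subset T}Y_S\le Ck\delta^4
  \qquad\text{and}\qquad
  |Y_S-\chi(\sigma_S)|\le C\delta\quad\text{for all $S\subset T$}.
\end{equation}

\textsc{The first family.}
Put $w:=3C\delta$ and $s:=36C\delta^4$.
Let $U$ be uniform on $[0,1/2-C\delta]$ and independent of everything above.
Define
\[
  X'_S:=
  \begin{cases}
    1/2+s+UY_S & \text{if $S$ is regular}\\
    0 & \text{otherwise}.
  \end{cases}
\]
If $T$ has a regular face, \eqref{eq:regular} gives $|UY_S|\le1/2-C\delta/2\le1/2-s$ for all its faces.
All the numbers $1/2+s+UY_S$ then lie in $[0,1]$,
and replacing some of them by 0 can only decrease their sum.
If $T$ has no regular face, the sum is 0.
In both cases,
\begin{equation}\label{eq:first}
  \sum_{S\subset T}X'_S\le k/2+37Ck\delta^4.
\end{equation}

Define a measure on $[0,1]$, which does not depend on $S$, by
\[
  \lambda(\cdot):=\Prob(X'_S\in\cdot\,,\ S\text{ is regular},\ \sigma_S\ne0).
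\]
Its mass is $1-\eta$, where $\eta\le1/k+1/M=O(\delta^4)$.
Condition on labels and $\theta$ for which $S$ is regular and $\sigma_S\ne0$.
Then $X'_S$ is uniform on an interval of length at least $(1/2-C\delta)(1-C\delta)$.
This interval lies to the right of $1/2+s$ if $\chi(\sigma_S)=1$ and to the left if $\chi(\sigma_S)=-1$,
and each of these cases has probability at most $1/2$.
So $\lambda$ has density at most $1/((1-2C\delta)(1-C\delta))\le1/(1-w)$.
It follows that
\[
  \kappa:=\mathrm{Leb}-(1-w)\lambda
\]
is a nonnegative measure on $[0,1]$, where $\mathrm{Leb}$ is Lebesgue measure.
Its mass is $w+(1-w)\eta\in[w,2w]$.

Next we bound its mean.
Regularity depends only on the labels.
Given the labels, $\sigma_S$ is uniform, and so $Y_S$ has mean zero.
Excluding the event $\sigma_S=0$ changes the expectation of $UY_S\one_{\{S\text{ regular}\}}$ by at most $1/M\le s/4$.
Hence
\[
  \int(x-\tfrac12)\,\kappa(\dd x)
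  =-(1-w)\int(x-\tfrac12)\,\lambda(\dd x)
  \le-(1-w)\bigl((1-\eta)s-s/4\bigr)\le-s/2.
\]
The probability measure $\bar\kappa:=\kappa/\kappa([0,1])$ therefore has mean at most
$1/2-s/(4w)=1/2-3\delta^3$.

\textsc{The second family.}
Give the points $v\in[N]$ independent uniform labels $\zeta_v$ on the circle $\mathbb{R}/\mathbb{Z}$,
which we identify with $[0,1)$.
Call $S$ \emph{balanced} if, for all $a$, every arc of length $a$ contains at most $ka+2k\delta^3$ of its labels.
By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas},
the empirical distribution function of $k-1$ labels is uniformly within $x$ of the true one,
except with probability at most $2e^{-2(k-1)x^2}$.
Taking $x:=k\delta^3/(k-1)$ shows that $S$ is balanced with probability at least $1-2/k^2$.

Let $Q:[0,1)\to[0,1]$ be the quantile function of $\bar\kappa$.
Set $X''_S:=Q(\sum_{v\in S}\zeta_v)$ if $S$ is balanced, and $X''_S:=0$ otherwise.
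Suppose $T$ has a balanced face, and put $z:=\sum_{v\in T}\zeta_v$.
For each $u\in[0,1]$, the set $\{\zeta:Q(z-\zeta)>u\}$ is an arc of length $\bar\kappa((u,1])$.
It contains at most $k\bar\kappa((u,1])+2k\delta^3+1$ labels of $T$.
Integrating over $u$, we obtain
\begin{equation}\label{eq:second}
  \sum_{S\subset T}X''_S\le\sum_{v\in T}Q(z-\zeta_v)\le k(1/2-3\delta^3)+2k\delta^3+1\le k/2.
\end{equation}
If $T$ has no balanced face, the sum on the left is 0.

\textsc{The mixture.}
Toss one independent coin for the whole family,
and let $(X_S)$ be $(X'_S)$ with probability $1-w$ and $(X''_S)$ with probability $w$.
By \eqref{eq:first} and \eqref{eq:second},
$\sum_{S\subset T}X_S\le k/2+O(k\delta^4)$ for all $T$.
Since $w\bar\kappa\le\kappa$, for $x\in[0,1]$ we have
\[
  \Prob(X_S\le x)\le(1-w)\lambda([0,x])+\eta+\kappa([0,x])+2/k^2=x+O(\delta^4).
\]
Remark~\ref{rem:repair} now gives an $N$-array of height $k/2+O(k\delta^4)$,
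and \eqref{eq:easy} completes the proof.

\subsection*{Proof of Theorem~\ref{thm:hard}}

Let $G$ be a nonempty $K$-partite $K$-graph with a given partition, and fix $\epsilon'\in(0,1)$.
Indexing the classes of $G$ by the $m$-subsets of $[k]$ makes it a $k$-template.
Its random lift $H$ of order $n:=\lceil n_0(q/\epsilon')\rceil$
is a $k$-partite $k$-graph with $kn$ vertices, and can be sampled in polynomial time.
Since $\tau_1(G)\ge1$, Lemma~\ref{lem:lift} shows that, with probability at least $0.9$,
\[
  (1-\epsilon')\tau_1(G)\le\frac q{n^m}\tau_m(H)\le(1+\epsilon')\tau_1(G).
\]
Suppose a randomized polynomial-time algorithm approximates $\tau_m(H)$ within a factor $\alpha$.
By repetition, we may assume that it succeeds with probability at least $0.9$.
It then approximates $\tau_1(G)$ within the factor $\alpha(1+\epsilon')/(1-\epsilon')$
with probability at least $0.8$.
If $\alpha$ is the factor in (a) or (b) and $\epsilon'$ is small enough,
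the corresponding result of \cite{GSS}, quoted in Section~\ref{sec:efficiency},
gives $\mathrm{NP}\subseteq\mathrm{BPP}$, contrary to our assumption.

\end{document}
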